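\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\title[Stein structures and generic framings]{Stein structures on contractible 4-manifolds with generic framings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A 4-dimensional handlebody is Stein if its 2-handles are attached along Legendrian knots with framing $tb-1$. We prove a converse for every contractible handlebody with handles of index at most two and almost every choice of framings: the 4-manifold is Stein only if the positively framed 2-handles cancel and the others are attached in this way. As a consequence, we obtain contractible 4-manifolds with hyperbolic boundary that are Stein for neither orientation. We also show that, for any link in the boundary of any 4-manifold, the framings above a given bound produce only finitely many diffeomorphism types of Stein 4-manifolds.
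\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
By the work of Eliashberg \cite{E1} and Gompf \cite{G}, a compact 4-manifold is Stein precisely when \emph{some} handle decomposition of it is Legendrian. This gives no way to decide the matter from a given decomposition. Yasui \cite{Y} asked whether every contractible 4-manifold (with Stein fillable boundary) is Stein, and whether the Legendrian condition on a framed knot is necessary for its trace to be Stein. He showed that one of the two answers is negative. His questions lead to the following.

\begin{problem}\label{prob:main}
Given a handle diagram of a contractible 4-manifold, for which framings does the 4-manifold admit a Stein structure?
\end{problem}

Both of Yasui's questions have since been answered negatively. Mark, Piccirillo and Vafaee \cite{MPV} found Stein traces whose framings exceed the maximal Thurston-Bennequin number. Mark and Tosun \cite{MT} found a Mazur manifold bounded by $\Sigma(2,3,13)$ that is Stein for neither orientation, and Cavallo \cite{C} obstructed symplectic structures on Mazur manifolds bounded by $\Sigma(2,3,13)$, $\Sigma(2,5,7)$ and $\Sigma(3,4,5)$. These contractible examples rely on detailed knowledge of the contact structures on particular Seifert manifolds, which is not available for a general boundary.

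In this paper, we solve Problem~\ref{prob:main} for every diagram without 3-handles and almost all framings. Let $W$ be a compact connected oriented 4-manifold with connected boundary, and let $L=K_1\cup\dots\cup K_k$ $(k\geq 1)$ be a link in $\partial W$ with a reference framing. For $n\in\mathbb{Z}^k$, let $W_n$ be the result of attaching a 2-handle along each $K_i$ with framing $n_i$. A \emph{dual sphere} of a knot or link is an embedded 2-sphere in $\partial W$ meeting it transversely in exactly one point. A statement holds for \emph{almost all} $n$ if the proportion of exceptions in $\{|n|\leq R\}$ tends to zero as $R\to\infty$.

\begin{theorem}\label{thm:main}
Let $W=\natural_g S^1\times D^3$, and assume $H^2(W_n;\mathbb{Z})=0$ $($e.g.\ $W_n$ is contractible$)$. For almost all $n$, the 4-manifold $W_n$ admits a Stein structure if and only if the following two conditions hold.
\begin{itemize}
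 \item The union of $W$ and the positively framed 2-handles is diffeomorphic to $\natural_h S^1\times D^3$ for some $h\geq 0$.
 \item Starting from the standard Stein structure on this union, the other 2-handles can be attached in some order as Stein handles. That is, each attaching circle is isotopic, in the boundary of the preceding stage, to a Legendrian knot whose given framing is $tb-1$.
\end{itemize}
If no knot $K_i$ has a dual sphere, then for almost all $n$, $W_n$ admits a Stein structure if and only if every $n_i$ is negative. For $k=1$, there are only finitely many exceptions.
\end{theorem}

In the last situation, $W_n$ is thus Stein with probability $2^{-k}$, and it is Stein for neither orientation with probability $1-2^{1-k}$. To our knowledge, no non-Stein contractible 4-manifold with hyperbolic boundary has appeared in the literature.

\begin{corollary}\label{cor:hyperbolic}
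There exist infinitely many compact contractible 4-manifolds with hyperbolic boundary, built from handles of index at most two, that admit a Stein structure for neither orientation.
\end{corollary}

For positive framings, we need no assumption on $W$ and no genericity.

\begin{theorem}\label{thm:positive}
Let $W$ and $L$ be arbitrary.\smallskip\\
$(1)$ If $L$ has no dual sphere, then there exists $N$ such that $W_n$ admits no Stein structure whenever $n_1,\dots,n_k\geq N$.\smallskip\\
$(2)$ For any $N$, the 4-manifolds $W_n$ with $n_1,\dots,n_k\geq N$ that admit Stein structures fall into finitely many diffeomorphism types.
\end{theorem}

In particular, every Mazur type diagram that does not represent $D^4$ becomes non-Stein when its framing is raised far enough.

Our proofs do not classify contact structures. We try to destabilize the belt circles of the 2-handles in an unknown tight contact structure, in the spirit of the thickening arguments of Etnyre and Honda \cite{EH}. When this fails for large framings, the contact structure twists many times along a surface in the link exterior. This step adapts the minimal triangulations and Lutz modifications of Colin, Giroux and Honda \cite{CGH} to a boundary with unbounded dividing set. Unlike their tori, our surfaces can have any genus. We exclude them by the sign of their Euler characteristic when all framings are positive, and by their effect on the $d_3$ invariant otherwise.

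\section{Legendrian dual knots}\label{sec:dual}
Contact structures are positive and cooriented. We assume familiarity with convex surfaces \cite{Gi, H1}: flexibility, Legendrian realization, edge rounding and bypasses. We use three further facts. A convex sphere in a tight manifold has connected dividing set. A tight structure on a ball, or on a solid torus with two longitudinal dividing curves, is determined by its boundary \cite{E2, H1}. Finally, a trivial bypass always exists in an invariant neighborhood of a convex surface (the Right-to-Life principle \cite{H2}).

Let $E$ be the exterior of $L$ in $\partial W$. Let $T_i\subset\partial E$ be the torus around $K_i$, with meridian $\mu_i$ and reference longitude $\lambda_i$. The class $a\mu_i+b\lambda_i$ has slope $a/b$. We have $\partial W_n=E\cup V_1\cup\dots\cup V_k$, where $V_i$ is a solid torus with meridional slope $n_i$. Its core $K_i^*$, the \emph{dual knot}, bounds the cocore of the 2-handle. We measure $tb(K_i^*)$ by the framing of the cocore, which is $\mu_i$.

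Assume $|n_i|\geq 2$, and let $\epsilon_i$ be the sign of $n_i$. Suppose that $V_i$ is a standard neighborhood of a Legendrian representative of $K_i^*$ with $tb=-m_i<0$. Take angle coordinates $\theta$ along $\mu_i$ and $z$ along $\lambda_i$, and a normal coordinate $y\in[-1,1]$ increasing into $E$. We may assume that on $T_i\times[-1,1]$ the contact form is
\begin{equation}\label{eq:collar}
\alpha=\cos\varphi\, d\theta+\sin\varphi\, dy,\qquad \varphi=\epsilon_i\bigl((m_in_i+1)z-m_i\theta\bigr).
\end{equation}
The sign is forced, since $\alpha\wedge d\alpha=\varphi_z\, dy\wedge d\theta\wedge dz$. The rulings of $T_i$ are parallel to $\lambda_i$, and there are two dividing curves, each in the class
\begin{equation*}
\gamma_i=\epsilon_i\bigl((m_in_i+1)\mu_i+m_i\lambda_i\bigr).
\end{equation*}

\begin{lemma}\label{lem:bypass}
Assume that the contact structure is tight, and that $\epsilon_i=1$ or $m_i\geq 2$. A bypass in $E$ along a ruling of $T_i$ thickens $V_i$ to a standard neighborhood of a Legendrian knot with $tb=-m_i+1$.
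\end{lemma}
\begin{proof}
By the bypass attachment lemma for tori \cite{H1}, the new slope is one of the two Farey neighbors of $n_i+1/m_i$ between which the ruling slope $0$ lies. These are $n_i$ and $n_i+1/(m_i-1)$. The first is the meridional slope of $V_i$, and tightness excludes it.
\end{proof}

The following notion records all that we use about a Stein structure.

\begin{definition}
Let $X$ be a compact oriented 4-manifold with $H^2(X;\mathbb{Z})=0$. A contact structure $\xi$ on $\partial X$ is \emph{admissible} if the following hold.
\begin{itemize}
 \item $c_1(\xi)=0$ and $d_3(\xi)=-\chi(X)/2$.
 \item Every Legendrian knot bounding a smooth disk in $X$ has $tb+|rot|\leq -1$.
\end{itemize}
\end{definition}

Here $d_3=(c_1^2-2\chi-3\sigma)/4$, computed on any almost complex filling \cite{G}. Since $H_2(X,\partial X)=0$, a knot bounding a disk in $X$ is null-homologous, and the disk induces its Seifert framing. An admissible structure is tight, because the boundary of an overtwisted disk has $tb=0$. The boundary of a Stein structure on $X$ is admissible by the slice-Bennequin inequality \cite{AM, LM}.

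\begin{lemma}\label{lem:remove}
Let $\xi$ be admissible for $X=W_n$, and let $X'$ be $X$ without its $i$-th 2-handle. If $K_i^*$ has a Legendrian representative with $tb=-1$, then this handle is a Weinstein handle attached to an admissible structure $\xi'$ for $X'$, and it produces $\xi$.
\end{lemma}
\begin{proof}
Let $\xi'$ be the result of contact $(+1)$-surgery on the representative. Its smooth framing is $\mu_i$, so the handle is a Weinstein cobordism $Z$ from $(\partial X',\xi')$ to $(\partial X,\xi)$. Admissibility gives $rot(K_i^*)=0$. Thus $c_1(Z)$ vanishes on $\partial X$ and on the capped Seifert surface of $K_i^*$, and hence $c_1(Z)=0$. Since $\chi(Z)=1$ and $\sigma(Z)=0$, the first condition for $\xi'$ follows. Clearly $H^2(X';\mathbb{Z})=0$. A Legendrian knot bounding a disk in $X'$ can be moved off the attaching region. It then lies in $\partial X$ with the same $tb$ and $rot$, which gives the second condition.
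\end{proof}

We next describe the surfaces that obstruct destabilization.

\begin{definition}
Let $\xi$ be a contact structure on $E$ given by \eqref{eq:collar} near $\partial E$. A compact two-sided properly embedded surface $U\subset E$ is \emph{horizontal} if its boundary curves are linear and it is transverse to a Legendrian line field $\mathcal{L}$, defined near $U$ and spanned by $\partial_z$ near $\partial E$. We orient $\partial U$ by $d\theta>0$.

On a neighborhood $U\times[0,1]$ whose intervals are leaves of $\mathcal{L}$, the structure $\xi$ is given by a line field on $U$ that rotates monotonically along $[0,1]$. \emph{Twisting $\xi$ along $U$} means adding $2\pi$ to this rotation.
\end{definition}

We will study sequences of framings $n^j$ and tight structures $\xi^j$ on $\partial W_{n^j}$ with the following property.
\begin{itemize}
 \item[$(*)$] Each $n_i^j$ has a fixed sign $\epsilon_i$, and $|n_i^j|\to\infty$. Every Legendrian representative of $K_i^*$ in $\xi^j$ has $tb\leq -1$ if $\epsilon_i=1$, and $tb\leq -2$ if $\epsilon_i=-1$.
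\end{itemize}
For each $j$, choose a Legendrian representative of the link $\bigcup K_i^*$ that minimizes $\sum_i m_i^j$. Isotope $\xi^j$ so that the $V_i$ are its standard neighborhoods and \eqref{eq:collar} holds. The next two sections prove the following.

\begin{proposition}\label{prop:structure}
Assume $(*)$. After passing to a subsequence, there exist a rational polyhedral cone $\mathcal{C}\subset\mathbb{R}^d$, an integral linear map $\partial\colon\mathbb{R}^d\to H_1(\partial E;\mathbb{R})$, vectors $w^j\in\mathbb{Z}^d$, and surfaces $U(u)\subset E$ for $u\in\mathcal{C}\cap 2\mathbb{Z}^d$, with the following properties.\smallskip\\
$(1)$ $U(u)$ can be made horizontal for each $\xi^j$, and $[\partial U(u)]=\partial u$. For a positive integer $t$, $U(tu)$ consists of $t$ parallel copies of $U(u)$.\smallskip\\
$(2)$ For $l<j$, we have $w^j-w^l\in\mathcal{C}\cap 2\mathbb{Z}^d$ and $\partial(w^j-w^l)=\sum_i(\gamma_i^j-\gamma_i^l)$. Twisting $\xi^l|_E$ along $U(w^j-w^l)$ gives $\xi^j|_E$, up to deformation through contact structures with convex boundary.
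\end{proposition}

\section{Spirals in dividing sets}\label{sec:spiral}
We assume $(*)$ and pass to subsequences freely. ``Bounded'' means bounded independently of $j$. The \emph{model cylinder} of length $w$ is
\begin{equation*}
\{x_1^2+x_2^2\leq 1,\ 0\leq z\leq 2\pi w\}\subset\bigl(\mathbb{R}^3,\ \ker(\cos z\, dx_1-\sin z\, dx_2)\bigr).
\end{equation*}
Its vertical segments are Legendrian. Its side is convex for the radial contact vector field, and is divided by two left-handed helices making $w$ turns each.

We first fix some topological data. Let $T'$ be the union of the tori $\{y=1/2\}$. Drill tunnels along disjoint arcs with ends on $T'$, so that the part of $E$ beyond $T'$ becomes a handlebody. Its boundary $\Sigma$ consists of $T'$ minus some disks (the feet), together with the tubes around the tunnels. Let $D$ be a union of disks cutting this handlebody into a ball $B$.

Choose a graph $G\subset\Sigma$ whose complementary regions are disks, and which contains $\partial D$ and the boundaries of the feet. Its other edges on the tubes run from one end to the other. On $T'$, we draw each edge parallel to $\lambda_i$ or to $\mu_i$, with the latter edges containing no closed curve. Each foot is a rectangle, and the other edges in $T'$ meet it only along its sides parallel to $\mu_i$. A \emph{face} is a region of $\Sigma-G$ or a component of $D$.

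Now we adapt these data to $\xi^j$. For large $j$, the level sets of $\varphi$ are nearly parallel to $\mu_i$. We can therefore move the edges parallel to $\mu_i$ onto nearby curves $\{\cos\varphi=0\}$, and flatten each foot until it meets the dividing set in one arc. By an isotopy of $\xi^j$ supported beyond $T'$, we make the tunnels standard neighborhoods of Legendrian arcs. Each tunnel then contains a model cylinder of some integer length $w\geq 1$ whose side meets $G$ in rulings. We regard these rulings as edges, and arrange that the rest of the tube has a fixed dividing set. We choose the isotopy so that \emph{the sum of these lengths is minimal}.

Call an edge \emph{long} if its number of intersections with the dividing set tends to infinity. We may assume that this number is bounded for every other edge. Long edges are rulings. Make $\partial D$ Legendrian and $D$ convex. In doing so, we keep $\Sigma$ fixed along the long edges and along the parallel families of dividing arcs joining them, apart from boundedly many outermost arcs.

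Cutting along $D$ and rounding edges makes $\partial B$ a convex sphere with a single dividing circle $\Gamma$. Let $G_B\subset\partial B$ be the graph induced by $G$. Each edge of $\partial D$ appears twice in $G_B$, and we push these copies slightly into $\Sigma$.

An arc in $\partial B$ that meets $\Gamma$ in its endpoints and in one interior point has one of two types, which are mirror images of each other. Call it \emph{left-handed} if it has the type of such a subarc of a ruling on the boundary of a model cylinder.

\begin{lemma}\label{lem:left}
Any three consecutive points of $\Gamma$ on a long edge of $G_B$ span a left-handed arc.
\end{lemma}
\begin{proof}
A bypass attached along a ruling from the outside of a model cylinder removes one turn of the helices, so it is trivial on the boundary sphere. By reflection, along an arc of the other type, the bypass from the inside is trivial. Such an arc would therefore have a bypass in $B$. If the arc lies on a tube, this bypass shortens the model cylinder by one. If it lies on $T'$, it decreases some $m_i^j$ by Lemma~\ref{lem:bypass}. Both contradict minimality.
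\end{proof}

\begin{lemma}\label{lem:annuli}
There is a bounded number of disjoint annuli in $\partial B$, containing all but boundedly many points of $\Gamma\cap G_B$, with the following property. Each annulus is identified with the side of a model cylinder so that $\Gamma$ meets it in the two helices, and $G_B$ meets it in rulings belonging to distinct long edges of $G_B$.
\end{lemma}
\begin{proof}
Let $p_1,\dots,p_r$ be the successive points of $\Gamma$ on a long edge $s$. The segments $[p_a,p_{a+1}]\subset s$ lie alternately in the two disks bounded by $\Gamma$. Let $I_a$ be the arc of $\Gamma$ between $p_a$ and $p_{a+1}$ that contains $p_{a+2}$. By Lemma~\ref{lem:left}, $I_a$ always lies on the same side of the oriented segment $[p_a,p_{a+1}]$. Hence $I_1\supset I_2\supset\cdots$, and the points occur on $\Gamma$ in the cyclic order
\begin{equation}\label{eq:order}
p_1,\ p_3,\ p_5,\ \dots,\ p_6,\ p_4,\ p_2.
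\end{equation}
Thus $[p_a,p_{a+1}]$, $[p_{a+2},p_{a+3}]$ and two arcs of $\Gamma$ bound a rectangle $Q_a$. These rectangles have disjoint interiors, and a run of consecutive ones forms an annulus in which $\Gamma$ is a left-handed double spiral.

Mark the vertices of $G_B$, the points of $\Gamma$ on edges that are not long, and the first two and last two points of $\Gamma$ on each long edge. Only boundedly many $Q_a$ contain a marked point. An edge $s'\neq s$ meeting an unmarked $Q_a$ must be long. It cannot enter and leave $Q_a$ through the same arc of $\Gamma$, because an innermost bigon would violate \eqref{eq:order} for $s'$. So $s'$ crosses the entire run of unmarked rectangles, parallel to $s$.

If the run has at least ten rectangles, then $s'$ crosses it only once. Indeed, by \eqref{eq:order}, the two points of $s'$ nearest along $\Gamma$ to a middle point of a crossing belong to that same crossing.

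Discard the shorter runs, and trim the others to smooth annuli. Then treat the next long edge in the same way, after also marking the points where $\Gamma\cup G_B$ meets the boundaries of the annuli already chosen. Each new run is then disjoint from those annuli or contained in one of them, and in the latter case we discard it.
\end{proof}

\section{Construction of horizontal surfaces}\label{sec:surface}
By Lemma~\ref{lem:annuli}, the cores of the annuli have finitely many possible positions relative to $G_B$. We may assume that these positions are independent of $j$. We discard the annuli and the tunnel cylinders of bounded length, and assume that the remaining lengths tend to infinity.

In each face, all but boundedly many dividing arcs then lie in families of parallel arcs joining two long edges, whose sizes tend to infinity. We call these families \emph{bands}. We may assume that the signed dividing sets on the faces depend on $j$ only through the sizes of the bands.

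Let $R\subset\Sigma\cup D$ be the union of thin strips along the long edges and of rectangles along the bands, omitting boundedly many outermost dividing arcs. The part of $R$ in $\Sigma$ is ruled by Legendrian arcs parallel to the long edges. By flexibility, we arrange the same in $D$. Near a long edge of $\partial D$, we use the standard model in which $\Sigma$ and $D$ are the plane $\{x_2=0\}$ and a half of $\{x_1=0\}$ in the above $\mathbb{R}^3$. There the horizontal translations preserve the contact structure and $\partial_z$, and edges are rounded in the $(x_1,x_2)$-plane.

Transporting the rulings by transverse contact vector fields gives a Legendrian line field $\mathcal{L}$ near $R$. We extend it by $\partial_z$ over the collar of $\partial E$ and over the tunnel cylinders. A collar of $\partial B$ in $B$ is filled by convex spheres tangent to $\mathcal{L}$ near $R$. Let $B_0$ be the ball bounded by the innermost one. After trimming, the annuli of Lemma~\ref{lem:annuli} become ruled annuli in $\partial B_0$.

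\begin{lemma}\label{lem:cylinder}
These annuli are the sides of disjoint model cylinders in $B_0$. Lengthening the cylinders by integers leaves the ball tight.
\end{lemma}
\begin{proof}
Cut $\partial B_0$ along the annuli, and cap each boundary circle by a disk with one dividing arc. This gives spheres with connected dividing sets. Fill them with tight balls, and join the balls by model cylinders of the given lengths, attached as contact 1-handles. The result is a boundary connected sum of tight balls, so it is tight, and the same holds for longer cylinders. Its boundary has the dividing set of $\partial B_0$, and has the same characteristic foliation on the annuli. By flexibility away from the annuli and uniqueness on the ball, it is contactomorphic to $B_0$.
\end{proof}

We extend $\mathcal{L}$ over these cylinders by $\partial_z$.

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
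Let $d$ be the total number of cylinders, in $B_0$ and in the tunnels. Let $w^j\in\mathbb{Z}^d$ list the integer parts of their lengths.

For $u\in\mathbb{R}^d$ and a side of a band $b$, add up the coordinates of $u$ over all passages of cylinders along that side. Let $\mathcal{C}$ be the cone of $u\geq 0$ for which the two sides of each band in $D$ or in a tube give the same sum. Denote this sum by $u(b)$. For a band in $T'$, define $u(b)$ using the side facing $B$. The bands in $T'$, oriented by $d\theta>0$ and weighted by $u(b)$, carry a class $\partial u$. This defines $\partial$ on $\mathcal{C}$, and we extend it linearly to an integral map.

For an integral $u\in\mathcal{C}$, take in each cylinder the prescribed number of disks $\{z=\text{const}\}$, and along each band $b$ take $u(b)$ parallel arcs. The equations of $\mathcal{C}$ imply that the faces adjacent to a long edge have equally many arcs ending on it. We match the endpoints in order, by sliding along $\mathcal{L}$.

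The resulting curves are isotopic along $\mathcal{L}$ to the boundaries of the disks. We join them to the disks by the traces of these isotopies, in the collar of $\partial B$ and in collars of the tubes. The curves on $T'$ are transverse to $\partial_z$, so we can continue them to linear curves on $\partial E$ in the same way. This gives an embedded surface $U(u)$ transverse to $\mathcal{L}$, whose isotopy class is independent of $j$. If $u$ is even, then $U(u)$ is the frontier of a neighborhood of $U(u/2)$, so it is two-sided. This proves (1).

The size of a band for $\xi^j$ differs by a bounded amount from twice the sum given by $w^j$ on either relevant side. We may assume that all these differences are constant, that the coordinates of $w^j$ increase, and that $w^j$ is constant modulo $2$. Then $u=w^j-w^l$ lies in $\mathcal{C}\cap 2\mathbb{Z}^d$, and each band $b$ has exactly $2u(b)$ more arcs for $\xi^j$ than for $\xi^l$. In particular $\partial u=\sum_i(\gamma_i^j-\gamma_i^l)$.

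Let $\xi$ be the twist of $\xi^l|_E$ along $U=U(u)$. Let $F$ be $\Sigma$, a component of $D$, a sphere in the collar of $\partial B$, or a torus in the collar of $\partial E$. Near $F\cap U$ there are local coordinates with $F=\{y=0\}$ and $\mathcal{L}=\langle\partial_z\rangle$, in which $\partial_y$ is a contact vector field for $\xi^l$. Both $\xi^l$ and $\xi$ have contact forms $g\, dx+h\, dy$ there. The contact condition says only that $(g,h)$ rotates monotonically with $z$. It therefore still holds if we replace $g$ and $h$ by their values at $y=0$. Hence $F$ is convex for $\xi$, and its dividing set $\{h=0\}$ has gained two strands along each curve of $F\cap U$.

It follows that $\xi$ and $\xi^j$ have the same dividing sets on $\Sigma$ and $D$. The two collars are still filled by convex surfaces, so they are invariant up to isotopy. The tunnels and $B_0$ have only had their cylinders lengthened, so they are tight by Lemma~\ref{lem:cylinder}. Flexibility and uniqueness on balls now identify $\xi$ with $\xi^j|_E$.
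\end{proof}

\section{Determining the Stein framings}\label{sec:proof}
We first compute the Euler characteristic of a horizontal surface.

\begin{lemma}\label{lem:euler}
If $U$ is horizontal and $[\partial U]=\sum_i\epsilon_i(a_i\mu_i+b_i\lambda_i)$, then
\begin{equation*}
\chi(U)=\sum_i\bigl(a_im_i-b_i(m_in_i+1)\bigr).
\end{equation*}
\end{lemma}
\begin{proof}
A contact form vanishes on $\mathcal{L}$, so its restriction to $U$ is nowhere zero. By the Poincar\'e-Hopf theorem, $\chi(U)$ is the number of turns of this restriction along $\partial U$, relative to the frame $(dy,d\theta)$. (For the sign, note that a constant covector on a disk makes one positive turn.) By \eqref{eq:collar}, this number is $-\frac{1}{2\pi}\int_{\partial U}d\varphi$.
\end{proof}

\begin{proposition}\label{prop:positive}
If $(*)$ holds and every $\epsilon_i$ is $1$, then $L$ has a dual sphere.
\end{proposition}
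\begin{proof}
The set $\partial\mathcal{C}=\{\partial u\mid u\in\mathcal{C}\}$ is a polyhedral cone, hence closed. It contains the classes $\sum_i(\gamma_i^j-\gamma_i^1)$. Since $n_i^j\to\infty$, a subsequence of their normalizations converges to a non-zero combination of the $\mu_i$. As $\mathcal{C}$ is rational, there is $u\in\mathcal{C}\cap 2\mathbb{Z}^d$ such that $\partial U(u)$ is a non-empty union of meridians.

Let $U$ be a component of $U(u)$ with non-empty boundary, having $a_i$ boundary curves on $T_i$. Lemma~\ref{lem:euler} gives $\chi(U)=\sum_i a_im_i>0$. So $U$ is a disk, and a meridian disk of $L$ caps it off to a dual sphere.
\end{proof}

Call $\nu\in\mathbb{R}^k$ \emph{generic} if no non-zero homogeneous polynomial with rational coefficients vanishes at $\nu$. Call a sequence $n^j$ generic if $|n^j|\to\infty$ and $n^j/|n^j|$ converges to a generic vector. Deleting some of the coordinates preserves genericity.

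\begin{proposition}\label{prop:mixed}
Assume that $H^2(W_n;\mathbb{Z})=0$, that $n^j$ is generic, and that each $\xi^j$ is admissible. If $(*)$ holds, then every $\epsilon_i$ is $1$.
\end{proposition}
\begin{proof}
Let $\nu=\lim n^j/|n^j|$, and apply Proposition~\ref{prop:structure}.

We first show that $m^j=(m_1^j,\dots,m_k^j)$ is bounded. The argument is a variant of the one used by Hatcher \cite{Ha} for boundary slopes. Let $P\subset\mathbb{R}^k$ be the span of the vectors $m^l-m^1$. Fix $l$, and apply Lemma~\ref{lem:euler} to the fixed surface $U(w^l-w^1)$ in each $\xi^j$. With $b=m^l-m^1$, we obtain
\begin{equation*}
\sum_i b_i\,m_i^j\,n_i^j=O(|m^j|)\qquad(j\to\infty).
\end{equation*}
If $m^j$ were unbounded, then a subsequence of $m^j/|m^j|$ would converge to a unit vector $v\in P$ with $\sum_i\nu_ib_iv_i=0$ for all $b\in P$. So the form $\sum_i\nu_ix_i^2$ would be degenerate on $P$. Its determinant in a rational basis of $P$ is a homogeneous rational polynomial in $\nu$, positive at $(1,\dots,1)$. This contradicts genericity.

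We may thus assume that $m^j=m$ is constant, and that $w^j$ is constant modulo $2M$, where $M=m_1\cdots m_k$. We claim that there are integers $r_i$, independent of $j$, such that
\begin{equation}\label{eq:d3}
4\bigl(d_3(\xi^j)-d_3(\xi^1)\bigr)=-\sum_i(n_i^j-n_i^1)(m_i^2+r_i^2-1).
\end{equation}
Admissibility makes the left side zero. Dividing by $|n^j|$ then gives $\sum_i\nu_i(m_i^2+r_i^2-1)=0$. By genericity, every $m_i$ is $1$, and so every $\epsilon_i$ is $1$ by $(*)$.

It remains to prove \eqref{eq:d3}. Put $U=U((w^j-w^1)/M)$. Its boundary on $T_i$ consists of $q_i$ meridians, where $Mq_i=m_i|n_i^j-n_i^1|$. The structure $\xi^j|_E$ is obtained from $\xi^1|_E$ by adding $M$ turns on $U\times[0,1]$. Near $\partial E$, we may take this to replace $\varphi$ by $\varphi'=\varphi\circ\psi$, where $\psi(\theta,z)=(\theta+\tau(z),z)$ performs $M/m_i$ Dehn twists in each annulus of $(\partial U\cap T_i)\times[0,1]$.

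Regluing the solid tori $V_i\subset\partial W_{n^1}$ to $E$ by $\psi$ gives $\partial W_{n^j}$. Along the annuli, the contact forms on the two sides are joined by the $y$-invariant contact forms
\begin{equation}\label{eq:path}
\cos\varphi'\,(d\theta+t\,d\tau)+\sin\varphi'\,dy\qquad(0\leq t\leq 1).
\end{equation}
The tight structure on $V_i$ is unique. Hence $\xi^j$ is homotopic to the plane field given by the twisted structure on $E$, by $\xi^1$ on the $V_i$, and by \eqref{eq:path} in between.

Enlarge $U\times[0,1]$ slightly, both along $\mathcal{L}$ and into the $V_i$. Let $f$ be the projection to the interval factor, chosen to depend only on $z$ near $\partial E$. Let $\beta$ be a cutoff function supported in this region, equal to $1$ wherever twisting or interpolation took place. On each of the two closed manifolds, deform the defining form $\alpha$ linearly to $(1-\beta)\alpha+\beta\, df$. No zero appears, because $\alpha$ is nowhere a multiple of $df$: it either vanishes on $\mathcal{L}$ or has the form \eqref{eq:path}. We obtain plane fields $\eta^1\simeq\xi^1$ and $\eta^j\simeq\xi^j$. Both equal $\ker dz$ near the annuli, and $\eta^j$ is obtained from $\eta^1$ simply by cutting along the annuli and regluing by $\psi$.

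Near an annulus, $\ker dz$ perturbs to the contact structure $\ker(dz+\delta y\, d\theta)$ with $\delta>0$ small, for which the annulus is foliated by Legendrian circles. Each Dehn twist is then a contact $(-\epsilon_i)$-surgery on one of these circles, since it changes $n_i$ by $\epsilon_i$. The circles bound disjoint parallel copies of the cocores. They are therefore null-homologous, with $tb=0$ and zero linking numbers.

A Weinstein handle on such a circle with rotation number $\rho$ has $c_1^2=-\rho^2$, $\chi=1$ and $\sigma=-1$. So contact $(-1)$-surgery changes $d_3$ by $(1-\rho^2)/4$, and contact $(+1)$-surgery changes it by the opposite amount (cf.\ \cite{DGS}). This computation uses only an almost complex cobordism, so the plane field need not be contact elsewhere. Thus
\begin{equation}\label{eq:sum}
4\bigl(d_3(\xi^j)-d_3(\xi^1)\bigr)=-\sum_i\epsilon_i\frac{M}{m_i}\sum_{c\,\subset\,\partial U\cap T_i}(\rho_c^2-1),
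\end{equation}
where $\rho_c$ is the rotation number in $\eta^1$ of the boundary curve $c$.

Along $c$, the vector field $-\sin\varphi\,\partial_\theta+\cos\varphi\,\partial_y$ lies in every plane of the homotopy from $\xi^1$ to $\eta^1$. Let $r_i$ be its winding number along $\mu_i$, relative to a global trivialization of $\xi^1$. The tangent vector $\partial_\theta$ turns $\pm m_i$ times relative to this field in $\eta^1$, so $\rho_c=r_i\pm m_i$.

Replacing $f$ by $-f$ reverses the orientation of $\eta^1$ along every $c$, and hence reverses all these signs. Formula \eqref{eq:sum} holds for both choices. Averaging the two replaces $\rho_c^2$ by $m_i^2+r_i^2$. Since $\epsilon_iq_iM/m_i=n_i^j-n_i^1$, this is \eqref{eq:d3}.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
(1) Otherwise, there are Stein manifolds $W_{n^j}$ with all $n_i^j\to\infty$. Their boundary contact structures are tight. The slice-Bennequin inequality \cite{AM, LM}, applied to the cocores, gives $tb(K_i^*)\leq -1$. So $(*)$ holds, and Proposition~\ref{prop:positive} gives a dual sphere.

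(2) We use induction on $k$, for all $W$ at once, the case of no handles being trivial. Suppose that the $W_{n^j}$ are Stein and pairwise non-diffeomorphic. If some coordinate is constant on a subsequence, we absorb that handle into $W$ and contradict the inductive hypothesis. Otherwise, all coordinates tend to $\infty$. By (1), $L$ has a dual sphere $S$, say meeting $K_1$. The diffeomorphism of $S\times[0,1]$ that rotates the levels through $4\pi$ about $K_1$ is isotopic to the identity relative to the boundary. It fixes $L$ and changes $n_1$ by $2$. So $W_n$ depends on $n_1$ only modulo $2$, and we are back in the previous case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two conditions are sufficient by \cite{E1}. Conversely, let $n^j$ be a generic sequence such that each $W_{n^j}$ has an admissible structure $\xi^j$. We show that, on a subsequence, the two conditions hold and the resulting Stein structure induces $\xi^j$. We use induction on the number of negative coordinates.

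Suppose that there is a negative coordinate. By Proposition~\ref{prop:mixed}, no subsequence satisfies $(*)$. So on a subsequence, the dual knot of some fixed negatively framed handle has a representative with $tb=-1$. Lemma~\ref{lem:remove} removes this handle, and the inductive hypothesis applies.

Suppose that all coordinates are positive. If any 2-handle remains, then Proposition~\ref{prop:positive} gives a dual sphere for the remaining link. This sphere is non-separating, so by \cite{LP} we may take it to be the belt sphere of a 1-handle. One 2-handle cancels that 1-handle, and no other passes over it. The remaining diagram is independent of $j$ apart from its framings, so we can repeat the argument until no 2-handle is left. The manifold is then $\natural_hS^1\times D^3$, and the tight structure $\xi^j$ on its boundary is the standard one \cite{E2}. This completes the induction.

The argument also shows that, if some coordinate is positive, then some $K_i$ has a dual sphere. On the other hand, if all $n_i^j\to-\infty$, then $W_{n^j}$ is eventually Stein, by stabilizing a Legendrian realization of $L$.

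Hence the set of exceptions to either assertion contains no generic sequence. Its limit directions form a compact subset of $S^{k-1}$ consisting of non-generic vectors. This subset has measure zero, so it has neighborhoods of arbitrarily small measure. The exceptions therefore have density zero. For $k=1$ both directions are generic, so there are only finitely many exceptions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hyperbolic}]
Let $W=\natural_2S^1\times D^3$, with $\pi_1(\partial W)=\langle x,y\rangle$. By Myers \cite{M}, every link in a closed 3-manifold is homotopic to a hyperbolic link. Choose a hyperbolic link $L$ whose components represent $xyx^{-1}y^{-2}$ and $yxy^{-1}x^{-2}$. These relations say that $y=[x,y]=x^{-1}$, so they define the trivial group. Thus every $W_n$ is contractible.

Killing the class of a knot with a dual sphere leaves a free group, whereas each of our two words alone defines a non-free Baumslag-Solitar group. So neither component has a dual sphere. Reversing the orientation of $W_n$ reverses the signs of the framings. By Theorem~\ref{thm:main}, for almost all $n$ with $n_1n_2<0$, $W_n$ is therefore Stein for neither orientation. By Thurston's hyperbolic Dehn surgery theorem \cite{T}, $\partial W_n$ is hyperbolic for large $|n_1|$ and $|n_2|$, and infinitely many different volumes occur.
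\end{proof}

We expect that genericity is unnecessary when nothing cancels.

\begin{conjecture}
In Theorem~\ref{thm:main}, assume that no $K_i$ has a dual sphere. If all $|n_i|$ are sufficiently large, then $W_n$ is Stein only when every $n_i$ is negative.
\end{conjecture}

\begin{remark}
Yasui \cite[Conjecture~4.6]{Y} conjectured that his Mazur type manifolds $X_{n,k}$, whose 2-handles have framing $k$, are not Stein for $n\geq 2$ and $k\geq 4n$. Their boundaries are Stein fillable and differ from $S^3$ \cite[Lemmas~2.1 and~2.2]{Y}, so the attaching circles have no dual spheres. For each $n$, Theorem~\ref{thm:positive} thus confirms the conjecture for all but finitely many $k$. Our arguments give no explicit bound on the exceptional framings. They also say nothing about contractible 4-manifolds bounded by $S^3$.
\end{remark}

\end{document}
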